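# Essential Self-Adjointness of Polyharmonic Operators with Nonnegative Potentials in All Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Kato, $-\Delta+V$ is essentially self-adjoint on $C_0^\infty(\mathbb R^n)$ whenever $0\le V\in L^2_{loc}$, regardless of $n$. We prove dimension-free theorems of this kind for $(-\Delta)^m+V$. In the biharmonic case, $0\le V\in L^{5/2}_{loc}$ suffices in every dimension, and the optimal dimension-free exponent lies between $2.385$ and $2.468$. For general $m$ and $n$, the optimal exponent is comparable to $\min\{m,1+n/m\}$, with absolute constants. Arbitrarily strong singularities are admissible on compact sets of codimension at least $Cm^2$, and this order is optimal. We also find the largest open interval of exponents $q$ for which all biharmonic semigroups with nonnegative matrix potentials are bounded on $L^q$, on all open sets in all dimensions. It is $(4-2\sqrt2,\,4+2\sqrt2)$.

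## 1. Introduction

We study the nonnegative symmetric operators
$$T_m(V)=\big((-\Delta)^m+V\big)\big|_{C_0^\infty(\mathbb R^n)},\qquad 0\le V\in L^2_{loc}(\mathbb R^n),\quad m,n\in\mathbb N,$$
in $L^2(\mathbb R^n)$. Recall that a nonnegative symmetric operator $T$ is essentially self-adjoint if and only if $\ker(T^*+1)=\{0\}$. In that case $T^*$ is the Friedrichs extension of $T$.

For $m=1$ the theory is complete. Following work of Simon [Si], Kato [Ka] showed that $T_1(V)$ is always essentially self-adjoint. Positivity of $V$ thus removes the dimension from the hypotheses. For potentials with a strong singularity at one point, see [KSWW].

For $m\ge2$, Kato's inequality is not available. The general criteria known to us (see, e.g., [Ke], [Du]) treat local singularities of $V$ as perturbations. On the Lebesgue scale this requires $V\in L^p_{loc}$ with $p$ of size $n/(2m)$. Sharper results exist for homogeneous potentials [OTY], [GHT], [GH]. In particular, Gesztesy and Hunziker [GH] determined when $(-\Delta)^m+c|x|^{-2m}$ is essentially self-adjoint on $C_0^\infty(\mathbb R^n\setminus\{0\})$ for $m=2,3$. For $m=5$, $n=20$, they found an "island" of positive couplings that destroy the essential self-adjointness present at $c=0$. One is led to ask whether positivity of $V$ is of any use at higher order. Put
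$$p(m,n)=\inf\{p\ge2 \mid T_m(V)\text{ is essentially self-adjoint for all }0\le V\in L^p_{loc}(\mathbb R^n)\}.$$
*Does $p(m,n)$ remain bounded as $n\to\infty$?*

We show that it does, for every $m$. In the biharmonic case,
$$T_2(V)\text{ is essentially self-adjoint for all }n\in\mathbb N\text{ and all }0\le V\in L^{5/2}_{loc}(\mathbb R^n).\tag{1.1}$$
This is within five percent of the truth. More precisely,
$$2.385<\sup_n p(2,n)<2.468.\tag{1.2}$$
For arbitrary order, there are absolute constants $c,C>0$ such that
$$c\min\{m,1+n/m\}\le p(m,n)\le C\min\{m,1+n/m\},\qquad m,n\in\mathbb N.\tag{1.3}$$
We do not determine the exact value of the supremum in (1.2), and our constant $C$ in (1.3) is very large.

The theorems allow $V$ to be arbitrarily singular near a compact set of codimension greater than $8\sqrt2$ if $m=2$, and at least $Cm^2$ in general. Consequently, islands of positive couplings can occur only when $n=O(m^2)$.

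The proofs rest on interior $L^q$ estimates that are uniform in $V\ge0$, with $q>2$ independent of $n$. For $m=2$ they hold for $q<4+2\sqrt2$, and this is sharp for matrix potentials. By comparison, the general range for semigroups of order $2m$ is $|1/q-1/2|\le m/n$ (Davies [Da95], [Da97]; see also [To]), which shrinks to $q=2$ as $n\to\infty$. A dimension-free range for second-order systems on $\mathbb R^n$ was obtained by Böhnlein and Egert [BE].

For $m=2$ we use weighted positivity of $\Delta^2$, an idea due to Maz'ya (see [Ma]). His weight is the fundamental solution, which works only for $n\le7$. Ours is a power of the solution of a nonlinear equation modeled on $\Delta(\Phi\Delta\Phi)=\mu$. For general $m$ we use an induction on scales in which Euclidean neighborhoods are replaced by neighborhoods defined through the heat flow.

Section 2 reduces essential self-adjointness to interior estimates. Section 3 treats $m=2$; statements (1.1) and (1.2) are Theorem 3.4. Section 4 treats general $m$, and (1.3) is Theorem 4.5. Appendix A contains the construction behind the lower bound in (1.2).

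We write $\nabla^kv$ for the tensor of all derivatives $\partial_{i_1}\cdots\partial_{i_k}v$, with its Euclidean norm. The norms of $L^2(\mathbb R^n)$ and $L^2(E)$ are $\|\cdot\|$ and $\|\cdot\|_E$, so that $\|\nabla^kv\|=\||\xi|^k\hat v\|$. Finally, $B_r=\{|x|<r\}$ and $\Sigma_r=\{x\mid\operatorname{dist}(x,\Sigma)<r\}$.

## 2. Subsolutions and a Local Criterion for Essential Self-Adjointness

Let $U\subseteq\mathbb R^n$ be open and $V\ge0$ measurable. We call $v\in H^m_{loc}(U;\mathbb R^N)$ a *$V$-subsolution* in $U$ if $V|v|^2\in L^1_{loc}(U)$ and
$$\int\nabla^mv\cdot\nabla^m(\chi^2v)+V\chi^2|v|^2\le0\qquad\text{for all real }\chi\in C_0^m(U).\tag{2.1}$$
A *subsolution* is a $0$-subsolution, so every $V$-subsolution is a subsolution. We identify $\mathbb C$ with $\mathbb R^2$ and abbreviate
$$\mathcal N_r(Y)=\max_{0\le k\le m}r^k\|\nabla^kv\|_Y .$$

We begin with a Caccioppoli inequality whose constants do not involve $n$.

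**Lemma 2.1.** *Let $v$ be a subsolution in $U$, let $M>m$ be an integer, and let $h\ge0$ be smooth with $|\nabla^kh|\le(k-1)!\,\ell^{-k}$ for $1\le k\le m$. Suppose that $Y=\{h\le8M\}$ is a compact subset of $U$. Put $\chi=(1-h/(8M))_+^M$ and $r=\ell/(6m)$. Then*
$$r^{i+k}\|\nabla^i(\chi\nabla^kv)\|\le2\big(\|v\|_Y+2^{-M}\mathcal N_r(Y)\big),\qquad i+k\le m.$$

*Proof.* Let $\delta=2^{-M}$ and $F(t)=(1-t/(8M))_+^M$. Since $\eta^{M-i}\le2^i(\eta^M+\delta)$ for $0\le\eta\le1$, we have
$$|F^{(i)}|\le2^{-i}(F+\delta),\qquad |(F^2)^{(i)}|\le2^{-i}F(F+\delta),\qquad 1\le i\le m.$$
Apply Faà di Bruno's formula and the identity
$$\sum_\pi x^{|\pi|}\prod_{I\in\pi}(|I|-1)!=x(x+1)\cdots(x+j-1),$$
where $\pi$ runs over the partitions of $\{1,\dots,j\}$. At $x=1/2$ the right side is at most $j!/2$. Hence, for $1\le j\le m$,
$$\tbinom mj r^j|\nabla^j\chi|\le\tfrac12 6^{-j}(\chi+\delta1_Y),\qquad \tbinom mj r^j|\nabla^j\chi^2|\le\tfrac12 6^{-j}\chi(\chi+\delta1_Y).$$

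Put $X=\max_{k\le m}r^k\|\chi\nabla^kv\|$ and $D=X+\delta\mathcal N_r(Y)$. Leibniz' rule gives
$$r^{i+k}\|\nabla^i(\chi\nabla^kv)-\chi\nabla^{i+k}v\|\le D/10.\tag{2.2}$$
In the same way, (2.1) gives $r^m\|\chi\nabla^mv\|\le D/10$. Thus $r^m\|\nabla^m(\chi v)\|\le D/5$, and Plancherel's theorem yields $r^k\|\nabla^k(\chi v)\|\le\|v\|_Y+D/5$ for $k\le m$. By (2.2), $X\le\|v\|_Y+3D/10$. Therefore $D\le\frac{10}7(\|v\|_Y+\delta\mathcal N_r(Y))$, and (2.2) completes the proof. ∎

The usual Caccioppoli inequality follows: every subsolution in $B_{2r}$ satisfies
$$\mathcal N_r(B_r)\le C(m,n)\|v\|_{B_{2r}}.\tag{2.3}$$
Indeed, take $r=1$ and $M=m+2$, and apply the lemma with cutoffs between the radii $s_i=\frac32-2^{-i-1}$ and $s_{i+1}$, with $r_i=c2^{-i}$. The bounded sequence $y_i=\mathcal N_{r_i}(B_{s_i})$ then satisfies $y_i\le2\|v\|_{B_2}+\frac12y_{i+1}$.

For $\beta\in(0,1)$ and $q=2/(1-\beta)$, consider the following two statements, in which $C=C(m,n,N,\beta)$.

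- $(\mathrm I_\beta)$ Every subsolution in $B_2$ satisfies $\|v\|_{L^q(B_1)}\le C\|v\|_{B_2}$.
- $(\mathrm{II}_\beta)$ For every $V\ge0$, every $V$-subsolution in $B_2$ satisfies $\int_{B_1}V|v|^q\le C\|v\|_{B_2}^q$.

**Proposition 2.2.** *Let $\Sigma\subset\mathbb R^n$ be compact, possibly empty, let $\Omega=\mathbb R^n\setminus\Sigma$, and let $0\le V\in L^p_{loc}(\Omega)$. Assume one of the following:*

*(a) $(\mathrm I_\beta)$ holds and $p\ge2/\beta$;*

*(b) $(\mathrm{II}_\beta)$ holds and $p\ge1+1/\beta$;*

*(c) $p>\max\{2,n/(2m)\}$.*

*If $\Sigma\neq\emptyset$, assume also that, for some $\beta'$, $(\mathrm I_{\beta'})$ holds and $|\Sigma_r|=O(r^{4m/\beta'})$ as $r\to0$. Then $T=((-\Delta)^m+V)|_{C_0^\infty(\Omega)}$ is essentially self-adjoint in $L^2(\mathbb R^n)$.*

*Proof.* We use Hedberg's theorem ([He], [AH, Theorem 3.4.1]), in the manner of [BB]: every real $w\in H^j(\mathbb R^n)$ is the $H^j$-limit of bounded, compactly supported functions $w_i$ with $|w_i|\le|w|$. Mollification and dominated convergence give the following consequence.

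(H) If $w\in H^j$ has compact support in $\Omega$, $0\le W\in L^1_{loc}(\Omega)$, and $Ww^2\in L^1$, then $w$ is a limit of functions in $C_0^\infty(\Omega)$ in both $H^j$ and $L^2(W\,dx)$.

Call a real function $v$ a *weak solution* of $((-\Delta)^m+V+1)v=f$ if $v\in H^m_{loc}$, $Vv^2\in L^1_{loc}$, and the equation holds in distributions. By (H), the equation may then be tested against $\chi^2v$.

*Step 1.* Let $B$ be a ball with $\overline{2B}\subset\Omega$. We claim that weak solutions in $2B$ satisfy
$$\|Vv\|_B\le C\big(\|v\|_{2B}+\|f\|_{L^\infty(2B)}\big),\tag{2.4}$$
where $C$ may depend on $B$ and $V$. In case (c), the standard interior $L^s$ estimates for $(-\Delta)^m$, iterated finitely often, bound $v$ in $L^\infty(B)$. This gives (2.4).

In cases (a) and (b), choose $w=ce^{\zeta x_1}$ with $(-\zeta^2)^m=-1$ and $\inf_{2B}|w|=\|f\|_{L^\infty(2B)}$. Then $(-\Delta)^mw=-w$ and $fv-v^2-|w|^2\le0$. Hence $\tilde v=(v,w)$ is a $\tilde V$-subsolution with $\tilde V=Vv^2/|\tilde v|^2$. Apply $(\mathrm I_\beta)$ or $(\mathrm{II}_\beta)$ to $\tilde v$, and then Hölder's inequality. In case (b), note that $V|v|^q\le\tilde V|\tilde v|^q$ and
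$$\int V^2v^2\le\Big(\int V|v|^q\Big)^{1-\beta}\Big(\int V^{1+1/\beta}\Big)^\beta .$$

*Step 2.* Let $u\in\ker(T^*+1)$, which we may take to be real. Let $H$ be the Friedrichs extension of $T$, let $f\in C_0^\infty(\Omega)$ be real, and put $v=(H+1)^{-1}f$. By (2.4), $Vv\in L^2_{loc}(\Omega)$, so $v\in H^{2m}_{loc}(\Omega)$. By (H) with $W=V^2$, we have $\chi v\in\operatorname{dom}(\overline T)$ for real $\chi\in C_0^\infty(\Omega)$. Thus
$$(u,\chi f)=-(u,[(-\Delta)^m,\chi]v).\tag{2.5}$$

Take $\chi=1$ near a closed ball $\overline B\subset\Omega$, and $f\in C_0^\infty(B)$. Near $\operatorname{supp}\nabla\chi$, the function $v$ solves the homogeneous equation. So (2.4) and interior regularity give
$$|(u,f)|\le C\|v\|\le C\min\big\{\|f\|_{H^{-m}},\ \|(1+V)^{-1/2}f\|\big\},$$
with $C$ independent of $f$. By duality, $u\in H^m_{loc}(\Omega)$ and $Vu^2\in L^1_{loc}(\Omega)$. Hence $u$ is a weak solution, and therefore a subsolution, in $\Omega$.

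*Step 3.* Fix $f$. The function $v\in H^m(\mathbb R^n)$ is a subsolution in $\mathbb R^n\setminus\operatorname{supp}f$, because multiplication by functions in $C_0^m(\mathbb R^n)$ preserves the form domain of $H$. For small $r$ and large $R$, take a standard cutoff $\chi$ equal to $1$ on $B_R\setminus\Sigma_{2r}$ and to $0$ on $\Sigma_r$ and outside $B_{2R}$. Then (2.5) reads
$$(u,f)=\int\nabla^m(\chi u)\cdot\nabla^mv-\nabla^mu\cdot\nabla^m(\chi v).$$
Every term that does not cancel contains a derivative of $\chi$. Apply (2.3) to $u$ and $v$ on boundedly overlapping balls of radius $r/4$, respectively $R/4$, that cover $\operatorname{supp}\nabla\chi$. This gives
$$|(u,f)|\le Cr^{-2m}\|u\|_{\Sigma_{3r}}\|v\|_{\Sigma_{3r}}+CR^{-2m}\|u\|\|v\|.$$
By $(\mathrm I_{\beta'})$, $\|v\|_{\Sigma_{3r}}\le C|\Sigma_{3r}|^{\beta'/2}\le Cr^{2m}$, while $\|u\|_{\Sigma_{3r}}\to0$. Thus $(u,f)=0$ for all $f$, and $u=0$. ∎

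## 3. The Biharmonic Operator $(-\Delta)^2+V$, $V\ge0$

Throughout this section $m=2$. For a smooth function $\Phi>0$ we write
$$b=\nabla\Phi/\Phi,\qquad g=|b|^2,\qquad Z=1-\Delta\Phi/\Phi,\qquad s=Z-g.$$
Thus $\operatorname{div}b=1-Z-g$. Functions on the torus $\mathbb T=\mathbb R^n/8\mathbb Z^n$ are regarded as periodic functions on $\mathbb R^n$. We first construct the weight.

**Lemma 3.1.** *Let $\vartheta\in(1/2,1]$, and let $\mu\in C^\infty(\mathbb T)$ be positive with $\int_{\mathbb T}\mu=1$. There is a positive $\Phi\in C^\infty(\mathbb T)$ such that $\int_{\mathbb T}\Phi^2\le1$, $s>0$, and*
$$-\Delta Z-4b\cdot\nabla Z+2\vartheta sZ\ge\vartheta\Theta,\qquad\text{where }\ \Theta=\mu\,\Phi^{-2}Z^{1-1/\vartheta}.\tag{3.1}$$

*Proof.* Let $F=(2-\Delta)^{-1}\mu>0$. The equation
$$(1-\Delta)\Phi=F^\vartheta\Phi^{1-2\vartheta}$$
has the constant lower and upper solutions $(\min F)^{1/2}$ and $(\max F)^{1/2}$. It therefore has a smooth positive solution. For this solution, $Z>0$ and $F=\Phi^2Z^{1/\vartheta}$. Testing the equation against $\Phi$ gives $\int\Phi^2\le\int F^\vartheta\Phi^{2-2\vartheta}$. By Hölder's inequality, $\int\Phi^2\le\int F=1/2$.

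Since $\Delta(\Phi^2)=2(1-s)\Phi^2$ and $t\mapsto t^{1/\vartheta}$ is convex,
$$\mu=\Phi^2(2s-4b\cdot\nabla-\Delta)Z^{1/\vartheta}\le\vartheta^{-1}\Phi^2Z^{1/\vartheta-1}\big(2\vartheta sZ-4b\cdot\nabla Z-\Delta Z\big).$$
This is (3.1). As $b$ is a gradient, $\Delta g=2|\nabla b|^2+2b\cdot\nabla\operatorname{div}b$. Hence
$$-(\Delta+2b\cdot\nabla)s=-\Delta Z-4b\cdot\nabla Z+2|\nabla b|^2>-2\vartheta sZ.$$
At a minimum point of $s$ the left side is nonpositive, so $s>0$ there. ∎

Next, let $\beta\in(0,1)$, $y=\beta^2$, and
$$Q(w)=\int\Delta(\Phi^{\beta}w)\cdot\Delta(\Phi^{-\beta}w).$$
Given a parameter $\lambda\in(0,1)$, put
$$X=\frac{2y}\lambda,\qquad\alpha=\frac y{1-\lambda},\qquad\kappa=\frac{2y}{\lambda+y},$$
$$c_0=4+y-\alpha-2X,\qquad c_1=8-2\alpha-4\kappa,\qquad c_2=3-\alpha.$$

**Lemma 3.2.** *Suppose that $c_0>0$ and $c_1,c_2>2\vartheta$, and let $\Phi$ be as in Lemma 3.1. There are $c,C>0$, depending only on $\beta,\lambda,\vartheta$, such that all compactly supported $w\in H^2(\mathbb R^n;\mathbb R^N)$ satisfy*
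$$c\int|\nabla^2w|^2+(1+Z)|\nabla w|^2+\big((1+Z)^2+\Theta\big)|w|^2\le Q(w)+C\|w\|^2.$$

*Proof.* It suffices to treat scalar $w\in C_0^\infty$. Put
$$\zeta=Z-1,\qquad \sigma=\zeta-g=s-1,\qquad W=\zeta+g=-\operatorname{div}b,\qquad G=b\cdot\nabla w,$$
$$\mathcal Tw=\nabla^2w-b\otimes\nabla w-\nabla w\otimes b+Xw\,b\otimes b.$$
We have
$$\Phi^{\mp\beta}\Delta(\Phi^{\pm\beta}w)=\Delta w+ygw\pm\beta(2G-Ww).\tag{3.2}$$
Integrate by parts, using $\|\nabla^2w\|=\|\Delta w\|$ and $\operatorname{div}\operatorname{div}(b\otimes b)=W^2-b\cdot\nabla W+\frac12\Delta g$. This gives
$$\begin{aligned}
Q(w)&=\int(\Delta w)^2-2yg|\nabla w|^2-4yG^2+y\big(\Delta g-2b\cdot\nabla W+W^2+yg^2\big)w^2,\\
\|\mathcal Tw\|^2&=\int(\Delta w)^2-2\zeta|\nabla w|^2+2(1-X)G^2+X\big(\tfrac12\Delta g-b\cdot\nabla\sigma+\zeta^2+(X-1)g^2\big)w^2,\\
\|\Delta w+\alpha\zeta w\|^2&=\int(\Delta w)^2-2\alpha\zeta|\nabla w|^2+\alpha\big(\Delta\zeta+\alpha\zeta^2\big)w^2,\\
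\int\sigma|\nabla w-\kappa bw|^2&=\int\sigma|\nabla w|^2+\kappa\big(b\cdot\nabla\sigma-W\sigma+\kappa\sigma g\big)w^2.
\end{aligned}$$
Since $\lambda X=2y$, $(1-\lambda)\alpha=y$, and $(\lambda+y)\kappa=2y$, these formulas combine to the identity
$$\begin{aligned}
Q(w)={}&\lambda\|\mathcal Tw\|^2+(1-\lambda)\|\Delta w+\alpha\zeta w\|^2+2\lambda\int\big(g|\nabla w|^2-G^2\big)\\
&+2(\lambda+y)\int\sigma|\nabla w-\kappa bw|^2
+y\int\big(-\Delta\zeta-4b\cdot\nabla\zeta+c_2\sigma^2+c_1\sigma g+c_0g^2\big)w^2.
\end{aligned}\tag{3.3}$$

The first three terms are nonnegative. Since $\sigma>-1$ and $g<Z$, the fourth is at least $-C\int(|\nabla w|^2+Zw^2)$. By (3.1) and $Z=s+g$, the last bracket is at least
$$\vartheta\Theta+(c_2-2\vartheta)s^2+(c_1-2\vartheta)sg+c_0g^2-CZ\ \ge\ \vartheta\Theta+cZ^2-C.$$
Together with the second term of (3.3), this yields
$$Q(w)\ge c\int\big((\Delta w)^2+(Z^2+\Theta)w^2\big)-C\int\big(|\nabla w|^2+(1+Z)w^2\big).$$
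The last integral is absorbed, up to $C\|w\|^2$, by means of $\|\nabla w\|^2\le\|w\|\|\Delta w\|$ and Young's inequality. Finally, expanding $\|\nabla f-bf\|^2\ge0$ gives $\int\zeta f^2\le\|\nabla f\|^2$. With $f=\partial_iw$, this controls $\int Z|\nabla w|^2$. ∎

**Theorem 3.3.** *Let $m=2$ and $n\in\mathbb N$. Then $(\mathrm I_\beta)$ holds for $\beta^2<1/2$, that is, for $q<4+2\sqrt2$. Moreover, $(\mathrm{II}_\beta)$ holds for $\beta^2<2\sqrt3-3$.*

*Proof.* We first choose parameters to which Lemma 3.2 applies.

For $(\mathrm I_\beta)$, take $\vartheta=3/4$ and $\lambda=2/3$. Since $y<1/2$, we have $c_0=4-8y>0$, $c_1>11/7$, and $c_2=3-3y>3/2$.

For $(\mathrm{II}_\beta)$, take $\vartheta=1$. At $\lambda=1-y$ we have
$$c_0=\frac{3-6y-y^2}{1-y}>0,\qquad c_1=6-8y>2,\qquad c_2=2.$$
A slightly smaller $\lambda$ gives $c_2>2$ and preserves the other two inequalities.

Let $v$ be a $V$-subsolution in $B_2$. Let $\mu$ be as in Lemma 3.1, and put $w=\Phi^\beta v$ and
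$$e_1=|\nabla w|+(1+Z)^{1/2}|w|,\qquad e_2=|\nabla^2w|+(1+Z)^{1/2}e_1,$$
$$\mathcal E(\rho)=\int_{B_\rho}e_2^2+(\Theta+V)|w|^2.$$
The constants below do not depend on $\mu$ or $V$.

Let $1\le\rho<\rho'\le3/2$, and let $\eta\in C_0^\infty(B_{\rho'})$ be a standard cutoff equal to $1$ on $B_\rho$. Put $v_\pm=\Phi^{\pm\beta}w$. Inequality (2.1) with $\chi=\eta\Phi^\beta$ gives
$$Q(\eta w)+\int V\eta^2|w|^2\le\int\Delta(\eta v_-)\cdot\Delta(\eta v_+)-\Delta v_-\cdot\Delta(\eta^2v_+).$$
On the right, the terms $\eta^2\Delta v_-\cdot\Delta v_+$ cancel. By (3.2) and $g<Z$,
$$|v_\pm|+|\nabla v_\pm|\le C\Phi^{\pm\beta}e_1,\qquad|\Delta v_\pm|\le C\Phi^{\pm\beta}e_2 .$$
Lemma 3.2 therefore yields
$$\mathcal E(\rho)\le C(\rho'-\rho)^{-4}\|e_1\|_{B_{\rho'}}\|e_2\|_{B_{\rho'}}.$$
By the Gagliardo–Nirenberg and Young inequalities,
$$\|e_1\|_{B_{\rho'}}\le\varepsilon\|e_2\|_{B_{\rho'}}+C\varepsilon^{-1-n/2}\|w\|_{L^1(B_2)},\qquad0<\varepsilon<1.$$
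Also, $\|w\|_{L^1(B_2)}\le C\|v\|_{B_2}$, because $\int_{\mathbb T}\Phi^2\le1$. Thus, for some $K=K(n)$,
$$\mathcal E(\rho)\le\tfrac12\mathcal E(\rho')+C(\rho'-\rho)^{-K}\|v\|_{B_2}^2.$$
Iterate this along the radii $\rho_i=\frac32-\frac12\tau^i$, where $\tau<1$ and $\tau^K>1/2$. Since $\mathcal E(3/2)<\infty$, we obtain
$$\int_{B_1}\big(\Theta+(1+Z)^2+V\big)\Phi^{2\beta}|v|^2\le\mathcal E(1)\le C\|v\|^2_{B_2}.\tag{3.4}$$

Now use $A+A'\ge A^\beta A'^{\,1-\beta}$ for $A,A'\ge0$. If $\vartheta=3/4$, the weight in (3.4) is at least
$$\mu^\beta Z^{-\beta/3}(1+Z)^{2(1-\beta)}\ge\mu^\beta,$$
because $\beta/3\le2(1-\beta)$. If $\vartheta=1$, it is at least $\mu^\beta V^{1-\beta}$. The functions $\mu^\beta$ are dense in the positive part of the unit sphere of $L^{1/\beta}(\mathbb T)$. Fatou's lemma and duality therefore bound $|v|^2$, respectively $V^{1-\beta}|v|^2$, in $L^{1/(1-\beta)}(B_1)$. These bounds are $(\mathrm I_\beta)$ and $(\mathrm{II}_\beta)$. ∎

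**Theorem 3.4.** *Put*
$$p_+=1+(2\sqrt3-3)^{-1/2}=2.4678\ldots,\qquad p_-=1+\frac{4.6}{4.6-\log3.6}=2.3859\ldots.$$

*(i) Let $n\in\mathbb N$. Let $\Sigma\subset\mathbb R^n$ be empty, or compact with $|\Sigma_r|=O(r^k)$ for some $k>8\sqrt2$. If $0\le V\in L^p_{loc}(\mathbb R^n\setminus\Sigma)$ with $p>p_+$, then $\Delta^2+V$ is essentially self-adjoint on $C_0^\infty(\mathbb R^n\setminus\Sigma)$.*

*(ii) If $2\le p<p_-$ and $n$ is sufficiently large, there is a compactly supported $0\le V\in L^p(\mathbb R^n)$ such that $T_2(V)$ is not essentially self-adjoint.*

*Proof.* Part (i) follows from Theorem 3.3 and Proposition 2.2(b). Part (ii) is proved in Appendix A. ∎

The first assertion of Theorem 3.3 has a sharp consequence for semigroups.

**Theorem 3.5.** *Let $\Omega\subseteq\mathbb R^n$ be open, and let $V\in L^1_{loc}(\Omega)$ take values in the nonnegative Hermitian $N\times N$ matrices. Let $H$ be the operator associated with the closure of the form $\int|\Delta v|^2+\langle Vv,v\rangle$ on $C_0^\infty(\Omega;\mathbb C^N)$. Then $e^{-tH}$ extends to a bounded analytic semigroup on $L^q(\Omega;\mathbb C^N)$ for*
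$$4-2\sqrt2<q<4+2\sqrt2.$$
*For each $q\in(1,\infty)$ outside the closure of this interval, there are $n$ and $V$, with $N=2$ and $\Omega=\mathbb R^n$, such that $(H+1)^{-1}$ is unbounded on $L^q$.*

*Proof.* We use Shen's theorem [Sh, Theorem 3.1]; see [To] for the vector-valued version. Suppose that $S$ is a contraction on $L^2(\mathbb R^n)$ and that
$$|B|^{-1/q_1}\|Sf\|_{L^{q_1}(B)}\le C|B|^{-1/2}\|Sf\|_{2B}$$
for all balls $B$ and all $f$ vanishing on $3B$. Then $S$ is bounded on $L^q$ for $2<q<q_1$, with a bound depending only on $n,q,q_1,C$.

Take $Sf=z(H+z)^{-1}(f|_\Omega)$, extended by zero, where $\operatorname{Re}z\ge0$ and $z\ne0$. Then $Sf$ is a subsolution in every ball on which $f=0$. By Theorem 3.3, these operators are uniformly bounded on $L^q$ for $2\le q<4+2\sqrt2$. Together with duality, this proves the first assertion.

For the second, it suffices to consider $q>4+2\sqrt2$. Fix $q_1\in(4+2\sqrt2,q)$ and $a\in(2^{-1/2},1)$ with $q_1(1-a)>2$. Put
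$$\nu=\tfrac n2-2,\qquad z=\nu\big(a+i\sqrt{3a^2-1}\big),\qquad v=|x|^{-\nu+z}.$$
Then $\Delta^2v=P|x|^{-4}v$, where $P=(\nu^2-z^2)((\nu+2)^2-z^2)$. As $n\to\infty$, $\nu^{-4}\operatorname{Re}P\to4a^2(1-2a^2)<0$. Choose $n$ so large that $\operatorname{Re}P<0$ and $v\notin L^{q_1}_{loc}$.

Regard $v$ and $f=-\Delta^2v$ as $\mathbb R^2$-valued. Then $f\cdot v>0$. The matrix $V=f\otimes f/(f\cdot v)$ satisfies $0\le V\le C|x|^{-4}$ and $(\Delta^2+V)v=0$. If $\eta\in C_0^\infty$ equals $1$ near $0$, then $\eta v\in\operatorname{dom}(H)$ and $f_0=H(\eta v)\in C_0^\infty$. With $R=(H+1)^{-1}$,
$$\eta v=\sum_{j=1}^JR^jf_0+R^J(\eta v).$$
Suppose that $R$ were bounded on $L^q$. Interpolation with $R:L^2\to L^{2n/(n-4)}$ would give $R^J:L^2\to L^{q_1}$ for large $J$. Hence $\eta v\in L^{q_1}$, a contradiction. ∎

**Remark 3.6.** Theorem 3.4(i) improves on the perturbative exponent $n/4$ for all $n\ge10$. For a point singularity and $V=c|x|^{-4}$, the results of [GH] are more precise, and they include negative $c$. For the Dirichlet problem on arbitrary open sets, solutions with smooth, compactly supported data are bounded when $n\le7$ (see [Ma]). Li [Li] has shown that they can be unbounded when $n\ge9$. Theorem 3.3 limits how singular they can be, uniformly in $n$.

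## 4. On Polyharmonic Operators of Arbitrary Order

Let $P_t=e^{t\Delta/2}$, so that $P_tf(x)=\mathbb Ef(x+\sqrt t\,\xi)$ for a standard Gaussian vector $\xi$. For a set $A$ of finite measure, put
$$[A]_t=\{P_t1_A\ge1/2\}.$$
Then $|[A]_t|\le2|A|$, and $A\subset B_s$ implies $[A]_t\subset B_s$. The first step in the next proof is Hamilton's gradient estimate [Ha].

**Lemma 4.1.** *Let $A\subset B_s$ have positive measure, and let $t,R>0$. Put*
$$d=\big(2\log(1/P_t1_A)\big)^{1/2},\qquad h=P_td,\qquad A'=\{d\le2R\}.$$

*(i) $|\nabla^kh|\le\sqrt{(k-1)!}\;t^{-k/2}$ for $k\ge1$, and $P_{2t}1_A\le e^{-h^2/4}$.*

*(ii) $\{h\le R\}\subset[A']_t$, $\ |A'|\le e^{2R^2}|A|$, and $A'\subset B_{s+3R\sqrt t}$.*

*(iii) For $\rho>0$, $i\ge0$, and $u\in H^i(\mathbb R^n)$,*
$$\|u\|_{A\setminus[A']_t}\le\rho^i\|\nabla^iu\|+\exp\Big(\frac t{2\rho^2}-\frac{R^2}8\Big)\|u\|.$$

*Proof.* (i) Let $G=P_t1_A(x)$, let $e$ be a unit vector, and let $\mathbb E_A$ denote expectation conditioned on $x+\sqrt t\,\xi\in A$. Then $\sqrt t\,\partial_eG/G=\mathbb E_A(e\cdot\xi)$. Jensen's inequality gives $\exp(a\,\mathbb E_A(e\cdot\xi))\le e^{a^2/2}/G$ for all $a>0$. Taking $a=d$, we get $\sqrt t\,|\nabla G|/G\le d$, that is, $|\nabla d|\le t^{-1/2}$.

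Parseval's identity for Hermite polynomials reads
$$\sum_{k\ge0}\frac{t^k}{k!}|\nabla^kP_tf|^2=P_t|f|^2.$$
With $f=\nabla d$, it gives the derivative bounds.

The random variable $D=d(x+\sqrt t\,\xi)$ is a $1$-Lipschitz function of $\xi$ with mean $h(x)$. Gaussian concentration [Le] gives $\mathbb Ee^{-aD}\le e^{-ah+a^2/2}$. Therefore
$$P_{2t}1_A=\mathbb Ee^{-D^2/2}\le e^{a^2/2}\,\mathbb Ee^{-aD}\le e^{a^2-ah},$$
and we take $a=h/2$.

(ii) If $h(x)\le R$, then $D\le2R$ with probability at least $1/2$. The bound on $|A'|$ is Chebyshev's inequality for $P_t1_A$. Comparing $B_s$ with a half-space gives $d(x)\ge(|x|-s)/\sqrt t$.

(iii) On $F=A\setminus[A']_t$ we have $h>R$, so $P_{2t}1_F\le e^{-R^2/4}$ there. By Schur's test, $\|1_FP_{2t}1_F\|\le e^{-R^2/4}$. Let $\Pi$ be the projection onto frequencies of modulus at most $1/\rho$. Then $\Pi\le e^{t/\rho^2}P_{2t}$, and hence $\|1_F\Pi\|^2\le e^{t/\rho^2-R^2/4}$. Finally, $\|(1-\Pi)u\|\le\rho^i\|\nabla^iu\|$. ∎

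Fix the constants and the length scale
$$L=2^8,\qquad R_1=18Lm,\qquad K=2e^{2R_1^2},\qquad\rho(t)=\frac{\sqrt t}{6Lm}.$$
For a given subsolution $v$, put $\mathcal M(A,t)=\mathcal N_{\rho(t)}([A]_t)$. The next lemma splits $[A]_t$ into two parts. One can be moved to a coarser scale, and on the other $v$ is small.

**Lemma 4.2.** *Let $v$ be a subsolution in $B_3$, let $A\subset B_s$, and suppose $s+5R_1\sqrt t<3$. There are sets $A^\pm\subset B_{s+5R_1\sqrt t}$ with $|A^\pm|\le K|A|$ such that*
$$\mathcal M(A,t)\le\mathcal M(A^+,2t)+2^{-3-m/2}\mathcal M(A^-,t/2).$$

*Proof.* Put $S=[A]_t$. We may assume $|S|>0$. Apply Lemma 4.1 to $A$ at time $t/2$ with $R=64m$, and call the resulting function $h$ and the resulting set $A^-$. By Lemma 4.1(i), $h<2$ on $S$.

Apply Lemma 2.1 to this $h$ with $M=8m$ and $\ell=\sqrt{t/2}$. Then $\chi\ge1/2$ on $S$, $Y\subset[A^-]_{t/2}$, and $r=L\rho(t/2)$. Since $2^{-M}L^m=1$,
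$$r^{i+k}\|\nabla^i(\chi\nabla^kv)\|\le4\mathcal M(A^-,t/2),\qquad i+k\le m.$$

Next apply Lemma 4.1 to $S$ at time $2t$ with $R=R_1$, and call the resulting set $A^+$. In part (iii), take $\rho=\rho(t)=\sqrt2\,r/L$, $u=\chi\nabla^kv$, and $i=m-k$. The exponential factor equals $e^{-9L^2m^2/2}\le L^{-m}$. Thus, for $k\le m$,
$$\rho^k\|\nabla^kv\|_{S\setminus[A^+]_{2t}}\le8\big((\sqrt2/L)^m+L^{-m}\big)\mathcal M(A^-,t/2)\le2^{-3-m/2}\mathcal M(A^-,t/2).$$
The rest of $S$ contributes at most $\mathcal M(A^+,2t)$. The sizes and positions of $A^\pm$ are given by Lemma 4.1(ii). ∎

**Proposition 4.3.** *There is an absolute constant $C_0$ such that $(\mathrm I_\beta)$ holds with $\beta=2/(C_0m)$ for all $m,n\in\mathbb N$.*

*Proof.* Here $c$ and $C$ may depend on $m$ and $n$. By (2.3), scaling, and a covering argument, it suffices to bound $v$ in $L^q(B_1)$ when $v$ is a subsolution in $B_3$ with $\mathcal N_1(B_3)\le1$.

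Let $E\subset B_1$ and $J\in\mathbb N$, and put $t_*=(16R_1J)^{-2}$ and $t_0=2^{-J}t_*$. Apply Lemma 4.1 to $E$ at time $t_0$, with $R^2=8mJ$, $\rho=\sqrt{t_0}$, and $i=m$. For $u$ take the product of $v$ with a fixed cutoff equal to $1$ on $B_1$. We obtain $A_0\subset B_2$ with $|A_0|\le e^{16mJ}|E|$ and
$$\|v\|_E\le\mathcal M(A_0,t_0)+C2^{-mJ/2}.$$

Now apply Lemma 4.2 repeatedly, producing a binary tree. Stop a branch when its time reaches $t_*$, or after $3J$ steps. Since $15JR_1\sqrt{t_*}<1$, the lemma is applicable at every step. All sets in the tree have measure at most $K^{3J}e^{16mJ}|E|$.

Suppose that $|E|\le cK^{-4J}$. We have $P_t1_A\le(2\pi t)^{-n/2}|A|$, and $J^ne^{16mJ}K^{-J}$ is bounded in $J$. So, if $c$ is small, $[A]_{t_*}$ is empty for every set $A$ in the tree. Branches that reach $t_*$ therefore contribute nothing.

Each remaining branch has $3J$ steps, of which more than $J$ halve the time. There are at most $8^J$ such branches, and $\mathcal M\le1$ at their ends. Hence
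$$\mathcal M(A_0,t_0)\le8^J2^{-(3+m/2)J}=2^{-mJ/2}.$$

Choosing $J$ as large as possible, we conclude that
$$\|v\|_E\le C|E|^\theta\quad\text{for all }E\subset B_1,\qquad \theta=\frac{m\log2}{8\log K}.$$
With $E=\{|v|>\tau\}\cap B_1$, this is a weak $L^{q_1}$ bound, where $1/q_1=1/2-\theta$. As $\log K\le3R_1^2$, we have $\theta>1/(C_0m)$ for $C_0=10^9$. ∎

Propositions 4.3 and 2.2(a) give the following.

**Theorem 4.4.** *Let $m,n\in\mathbb N$, and let $\Sigma\subset\mathbb R^n$ be empty, or compact with $|\Sigma_r|=O(r^{2C_0m^2})$. If $0\le V\in L^{C_0m}_{loc}(\mathbb R^n\setminus\Sigma)$, then $(-\Delta)^m+V$ is essentially self-adjoint on $C_0^\infty(\mathbb R^n\setminus\Sigma)$.*

Both powers of $m$ are optimal. The obstruction is the one behind the island in [GH]; for ordinary differential operators it goes back to Kauffman [Kau].

**Theorem 4.5.** *Let $k$ be an integer with $4m<k<m^2/\pi$, let $n\ge k$, and write $x=(x',x'')\in\mathbb R^k\times\mathbb R^{n-k}$. Then $T_m(c|x'|^{-2m})$ fails to be essentially self-adjoint for some $c>0$. Consequently,*
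$$p(m,n)=\frac n{2m}\qquad\text{for }4m<n<m^2/\pi,$$
*and (1.3) holds for all $m,n\in\mathbb N$.*

*Proof.* In $\mathbb R^k\setminus\{0\}$,
$$(-\Delta)^m|x'|^{m-k/2-z}=P(z)|x'|^{-m-k/2-z},\qquad P(z)=\prod_{j=0}^{m-1}(\nu_j^2-z^2),\quad\nu_j=\frac k2-m+2j.$$
For $0\le a\le m$ we have $0<\nu_j\pm a\le k$. Hence the continuous branch of the argument that vanishes at $a=0$ satisfies
$$-\arg P(a+ik)=\sum_j\int_{\nu_j-a}^{\nu_j+a}\frac{k\,dt}{k^2+t^2}\ge\frac{ma}k.$$
Since $m^2/k>\pi$, there is $a\in(0,m)$ with $c:=-P(a+ik)>0$. Put $V=c|x'|^{-2m}$ and $\sigma=m-k/2-a-ik$.

On functions $|x'|^{\omega}\psi(\log|x'|)$, with $\psi$ a polynomial, the operator $|x'|^{2m}((-\Delta_{x'})^m+V)$ acts on $\psi$ as a nonzero differential operator with constant coefficients. It is therefore surjective on polynomials. Start from a nonzero $\psi_0\in C_0^\infty(\mathbb R^{n-k})$, or $\psi_0=1$ if $n=k$. We can then choose, recursively, polynomials $\psi_j$ in $\log|x'|$ with coefficients in $C_0^\infty(\mathbb R^{n-k})$ such that
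$$u=\eta(x')\sum_{j=0}^m|x'|^{\sigma+2j}\psi_j$$
satisfies $((-\Delta)^m+V)u=O(|x'|^{\operatorname{Re}\sigma})$. Here $\eta$ is a cutoff equal to $1$ near $0$.

Since $\operatorname{Re}\sigma>-k/2$, both $u$ and this error belong to $L^2$. Since $\operatorname{Re}\sigma-2m>-k$, we have $u\in W^{2m,1}$, so the computation is valid in distributions. Thus $u\in\operatorname{dom}(T_m(V)^*)$. But $V|u|^2$ has leading term $c|\psi_0|^2|x'|^{-k-2a}$, which is not integrable. So $u$ is not in the domain of the Friedrichs extension, and $T_m(V)$ is not essentially self-adjoint.

As $V\in L^p_{loc}$ for $p<k/(2m)$, we get $p(m,n)\ge k/(2m)$. If $m\ge13$ and $n>4m$, we may take $k=\min\{n,\lfloor m^2/\pi\rfloor\}$, which gives the lower bound in (1.3). In all other cases that bound follows from $p(m,n)\ge2$. The upper bounds follow from Theorem 4.4 and Proposition 2.2(c). ∎

With $n=k$ and $\Sigma=\{0\}$, the same example shows that the codimension in Theorem 4.4 must be at least of order $m^2$.

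**Conjecture 4.6.** *For all $m,n\in\mathbb N$, $(\mathrm I_\beta)$ holds whenever $\beta<\sin(\pi/(2m))$.*

For $m=1$ this is classical, and for $m=2$ it is Theorem 3.3.

## Appendix A. Proof of Theorem 3.4(ii)

We use concentric spheres to amplify a charge, and we repeat the amplification along a Cantor set. Amplification by nested spherical obstacles also underlies Li's unbounded solutions [Li].

Let $a=3.6$. Since $p<p_-$, there is $t>1+a$ with $(p-1)(t-\log a)<t$. For $n>4t$, define $\ell>1$ by $\ell^{-2}=1-4t/n$. As $n\to\infty$, we have $\ell\to1$ and $\ell^{n-4}\to e^{2t}$. So for all large $n$ we have $2a<\ell^{n-4}$, and there is $\tau>4\log\ell$ with
$$a^{-2}\ell^{n-4}e^{-\tau}<1,\qquad\ell^{4-n}e^{(p-1)\tau}<1.\tag{A.1}$$
Fix such $n$ and $\tau$. Let $\Gamma=|x|^{4-n}$, so that $\Delta^2\Gamma=c_n\delta_0$ with $c_n>0$. The constants $c$, $C$, and those implicit in $\asymp$, do not depend on the large parameters $J,N$ or the small parameter $\delta$ introduced below.

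*Step 1: the amplifier.* Let $\sigma_\rho$ be the uniform probability measure on $\{|x|=\rho\}$, and let $\vartheta=1-4/n$. The mean value formula for biharmonic functions gives
$$\Gamma*\sigma_\rho(x)=r_>^{4-n}\big(1-\vartheta\,r_<^2/r_>^2\big),$$
where $r_<$ and $r_>$ are the smaller and the larger of $|x|$ and $\rho$. Consider the charge $\sum_{j=-j_0}^J(-a)^j\sigma_{\ell^j}$. On $\{|x|=\ell^k\}$, $0\le k\le J$, its potential equals $(-a)^k|x|^{4-n}$ times
$$\sum_{i=0}^{k+j_0}(-a)^{-i}(1-\vartheta\ell^{-2i})+\sum_{i=1}^{J-k}(-a\ell^{4-n})^i(1-\vartheta\ell^{-2i}).$$
The second sum is nonpositive, because its terms alternate and decrease in modulus. As $j_0\to\infty$, the first tends, uniformly in $k$, to
$$\frac a{a+1}-\frac{\vartheta a}{a+\ell^{-2}},$$
which is negative because $t>1+a$. Fix a large $j_0$.

For $j\ge0$, spread $\sigma_{\ell^j}$ uniformly over the shell $D_j=\{\ell^j\le|x|\le(1+\eta)\ell^j\}$. Call the resulting charge density $f_1$. Replace the part with $j<0$ by its averages over the cubes of a fine grid. This gives a step function $f_0\not\equiv0$ supported in $\{|x|\le\ell^{-1/2}\}$. The sums above converge geometrically. So we can fix $\eta$ and the grid, independently of $J$, such that $f=f_0+f_1$ satisfies
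$$(-1)^k\,\Gamma*f\le-ca^k|x|^{4-n}\quad\text{on }D_k,\qquad0\le k\le J.\tag{A.2}$$
The total charge $Q=\int f$ satisfies $|Q|\asymp\|f\|_{L^1}\asymp a^J$.

*Step 2: iteration.* Subdivide the cubes on which $f_0\ne0$ into a total of $N$ congruent cubes $K_i$, with centers $x_i$ and side $h\asymp N^{-1/n}$. Define $r$ by
$$N(r\ell^J)^{n-4}=\delta,$$
so that $2r\ell^J\le h/4$ for large $N$. Put
$$w_i=Q^{-1}\int_{K_i}f_0,\qquad (S_i\varphi)(x)=w_ir^{-n}\varphi\big((x-x_i)/r\big).$$
Then $|w_i|\asymp a^{-J}/N$, so $\sum|w_i|\le1/2$ for large $J$. The equation $\mu=f_1+\sum_iS_i\mu$ has the solution
$$\mu=\sum_\omega S_\omega f_1\in L^1,$$
where $\omega=(i_1,\dots,i_l)$ runs over all finite words and $S_\omega=S_{i_1}\cdots S_{i_l}$. The summands have disjoint supports. Moreover, $\operatorname{supp}\mu\subset B_{2\ell^J}$, $\int\mu=Q$, and $\|\mu\|_{L^1}\le Ca^J$. Put $u=\Gamma*\mu$.

*Step 3: the sign of $u$.* We have $\mu-f=\sum_i(S_i\mu-f_01_{K_i})$. The $i$th term is supported in $K_i$, has mean zero, and has $L^1$ norm at most $C/N$. Hence $|\Gamma*(\mu-f)|\le Ch|x|^{4-n}$ for $|x|\ge1$. For large $N$, (A.2) therefore holds with $\mu$ in place of $f$.

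Put $\gamma=(a\ell^{4-n})^J$, $A_i=|w_i|r^{4-n}\asymp1/(\delta\gamma)$, and $A_\omega=A_{i_1}\cdots A_{i_l}$. On the copy of $D_k$ in $\operatorname{supp}S_\omega f_1$, the function $\Gamma*S_\omega\mu$ has the sign opposite to that of $\mu$, and
$$|\Gamma*S_\omega\mu|\ge cA_\omega(a\ell^{4-n})^k\ge c\gamma A_\omega.\tag{A.3}$$
On $\operatorname{supp}S_i\mu$,
$$|\Gamma*(\mu-S_i\mu)|\le C\sum_{j\ge0}(a\ell^{4-n})^j+\frac CN\sum_{i'\ne i}|x_i-x_{i'}|^{4-n}\le C.$$
Summing over the initial segments of $\omega$, we obtain on $\operatorname{supp}S_\omega f_1$
$$|\Gamma*(\mu-S_\omega\mu)|\le C\sum_{j=0}^{l-1}A_{i_1}\cdots A_{i_j}\le C\delta\gamma A_\omega.$$
Fix $\delta$ so small that this is at most half of the last bound in (A.3).

Define $V=-c_n\mu/u$ where $\mu\ne0$, and $V=0$ elsewhere. Then $V\ge0$, $V$ has compact support, and $(\Delta^2+V)u=0$ in distributions. By (A.3), $V\le Cr^{-4l}$ on the supports belonging to words of length $l$.

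*Step 4: integrability.* There are $N^l$ words of length $l$. So $V\in L^p$ provided that
$$Nr^{n-4p}=\delta\,\ell^{J(4-n)}r^{4-4p}<1.\tag{A.4}$$

Next, $\|u\|^2\le CI(\mu)$, where $I(\varphi)=\iint|x-y|^{8-n}|\varphi(x)||\varphi(y)|\,dx\,dy$. Let $\mu_l$ be the part of $\mu$ coming from words of length at most $l$. The supports of $f_1$ and of the $S_i\mu_l$ are separated, and their masses are bounded, uniformly in $l$. Hence
$$I(\mu_{l+1})\le C(J,N,\delta)+\Big(\sum_iw_i^2r^{8-n}\Big)I(\mu_l).$$
So $u\in L^2$ provided that
$$\sum_iw_i^2r^{8-n}\le C\delta^{-1}a^{-2J}\ell^{J(n-4)}r^4<1.\tag{A.5}$$

Choose $N=N(J)$ so that $r\asymp e^{-\tau J/4}$. Since $\tau>4\log\ell$, $N\to\infty$ as $J\to\infty$. By (A.1), both (A.4) and (A.5) hold for large $J$.

Thus $0\ne u\in\ker(T_2(V)^*)$. The Friedrichs extension of $T_2(V)$ has trivial kernel, since its form dominates $\|\Delta u\|^2$. Therefore $T_2(V)$ is not essentially self-adjoint. ∎
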